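\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\ls}{\operatorname{last}}
\newcommand{\half}{\tfrac12}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Nash Social Welfare for Personalized 2-value Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximization of Nash social welfare when every agent has her own two values: each good is worth $1$ or $p_i$ to agent $i$. Exact algorithms were known when all agents share one ratio $p$, which must be half-integral for additive valuations and integral for submodular valuations. We give a polynomial-time algorithm for additive valuations with arbitrary half-integral ratios $p_1,\dots,p_n$. For submodular valuations we give one whenever the ratios are half-integral and only the largest ratio may be a non-integer. In particular, this settles the open case of a common half-integral ratio. For both classes, every set of ratios not covered by our algorithms makes the problem NP-hard.
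\end{abstract}

\section{Introduction}

The Nash social welfare ($\NSW$) of an allocation of indivisible goods is the geometric mean of the agents' utilities. For additive valuations its maximizers are Pareto-optimal and envy-free up to one good~\cite{CKMPSW}, but computing one is APX-hard~\cite{Lee}. It is therefore natural to ask for which valuations the problem can be solved exactly.

Akrami, Chaudhury, Mehlhorn, Shahkarami and Vermande~\cite{source} solved it in polynomial time for additive valuations with values $1$ and $p$, where $p$ is an integer. Later work extended this to half-integers and proved NP-hardness for every other fixed rational $p>1$~\cite{delineating}; see also~\cite{Mehlhorn}. Cousins, Viswanathan and Zick~\cite{CVZ} extended the integer case to submodular valuations with marginal values $1$ and $p$. Fitzsimmons, Viswanathan and Zick~\cite{FVZ} list the submodular half-integer case as open. All of these results require the agents to agree on $p$.

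We drop this requirement. In a \emph{personalized 2-value instance}, the marginal values of agent $i$ lie in $\{a_i,b_i\}$ with $0\le a_i<b_i$. Her \emph{ratio} is $p_i=b_i/a_i$, a rational number or $\infty$. Let
\[
\DD=\{\tfrac32,\,2,\,\tfrac52,\,3,\dots\}\cup\{\infty\},
\]
and call the ratios $\frac32,\frac52,\frac72,\dots$ \emph{fractional}. In the first two theorems the ratios are part of the input and are written in binary. Submodular valuations are given by value oracles.

\begin{theorem}\label{thm:add}
For personalized 2-value instances with additive valuations and ratios in $\DD$, an allocation of maximum $\NSW$ can be computed in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:sub}
The same holds for submodular valuations with ratios in $\DD$, provided that every fractional ratio equals $\max_i p_i$.
\end{theorem}

Theorem~\ref{thm:sub} covers arbitrary integer ratios, and it covers a common half-integral ratio. Its extra condition cannot be weakened.

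\begin{theorem}\label{thm:hard}
Fix $q<p$ in $\DD$ with $q$ fractional. Maximizing $\NSW$ for submodular valuations with ratios in $\{q,p\}$ is NP-hard, and deterministic algorithms need $2^{\Omega(n)}$ value queries for $n$ agents. This holds even if all agents but one are additive.
\end{theorem}

By~\cite[Theorem 3]{delineating}, the additive problem is NP-hard for every fixed common ratio whose denominator in lowest terms is at least $3$. We thus obtain a complete classification.

\begin{corollary}
Let $R$ be any set of ratios, and consider the instances whose ratios lie in $R$. For additive valuations, maximizing $\NSW$ is polynomial if $R\subseteq\DD$, and NP-hard otherwise. For submodular valuations, it is polynomial if $R\subseteq\DD$ and no fractional element of $R$ is smaller than another element of $R$, and NP-hard otherwise.
\end{corollary}

\subsection{Our Techniques}

With a common integer ratio, the heavy goods (those of high value to their owner) can be spread as evenly as possible~\cite{source}. With personal ratios there are two competing orders. Let $t$ be the smallest utility in an optimal allocation. For an agent who stays below $t$, a heavy good replaces $p_i$ light goods, so large ratios have priority. Above $t$, the $k$-th heavy good multiplies the utility by $k/(k-1)$, so small $k$ has priority.

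\paragraph{Merging two orders.}
We show that some optimal allocation is greedy for an interleaving of these two orders. There are exponentially many interleavings, but they are paths in a grid of polynomial size, and dynamic programming finds the best one. A fractional ratio makes the parity of the number of heavy goods relevant, and the greedy rule then has to treat a block of agents at once. We prove that each block involves only a constant number of kinds of agents. For additive valuations a block is then a perfect matching problem.

\paragraph{Packing independent sets of even size.}
For submodular valuations a block leads to the following problem. Given matroids on a common ground set, an \emph{even packing} consists of pairwise disjoint sets $I_1,\dots,I_n$, where $I_i$ has even size and is independent in the $i$-th matroid.

\begin{theorem}\label{thm:even}
For matroids given by independence oracles, an even packing of maximum total size can be computed in polynomial time.
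\end{theorem}

This problem contains non-bipartite matching: take one matroid per edge, whose only non-loops are the two ends. We prove a formula of Tutte--Berge type for it, and we use the formula to justify a contraction algorithm.

\subsection{Further Related Work}

Binary valuations ($p_i=\infty$ for all $i$) are tractable in the additive case~\cite{BKV} and in the submodular case~\cite{BEF}. For a common ratio and additive valuations there is a $1.0345$-approximation~\cite{AAAI}. For general additive valuations the ratio $e^{1/e}$ was recently improved~\cite{Vis}. Personalized 2-value instances have been studied with respect to fairness and Pareto-optimality~\cite{BMP,JT,LWZ}. We know of no earlier exact algorithm for their $\NSW$.

We borrow several ideas. The bound on the utility of agents holding light goods is from~\cite{source}. Trading a heavy good for light goods is the one-many exchange of Jin and Tao~\cite{JT}. Matching with parity constraints was used for a common half-integer in~\cite{delineating}. Our min-max proof adapts the double-circuit method of Lov\'asz~\cite{Lov80}, and our search follows Edmonds' blossom algorithm~\cite{Edm}. Kazda, Kolmogorov and Rol\'inek~\cite{KKR} extend that algorithm to even $\Delta$-matroids given by explicit lists. Such lists would be exponentially long here, so their result does not give Theorem~\ref{thm:even}. The matroids in Theorem~\ref{thm:hard} come from the lower bounds for matroid parity~\cite{JK,Lov81}.

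\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the agents and $M$ the set of $m$ goods. We assume $m\ge n$, since otherwise every allocation has $\NSW$ zero. Scaling a valuation does not change the optimal allocations. So an agent with a finite ratio values a bundle $B$ at
\[
|B|+(p_i-1)\,r_i(B),
\]
where $r_i$ is submodular with marginals in $\{0,1\}$, that is, a matroid rank function. In the additive case $r_i(B)=|B\cap H_i|$, where $H_i$ is the set of goods that are heavy for $i$.

An agent of ratio $\infty$ values $B$ at $r_i(B)$. We replace $\infty$ by an integer $\pi>2^n nmC^n$ of polynomial length, where $C-1\ge m$ bounds all utilities. After division by $\pi$, the utility of such an agent has increased by at most $m/\pi$. So every product of utilities has increased by less than $2^{-n}$. The original products are multiples of $2^{-n}$, and hence an optimum of the new instance is optimal for the old one. The hypotheses of Theorems~\ref{thm:add} and~\ref{thm:sub} are preserved. For their proofs we thus assume $\infty>p_1\ge\dots\ge p_n$.

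\subsection{Feasible Vectors}

We write $e_i$ for a unit vector, $x(X)=\sum_{i\in X}x_i$, and $|x|$ for the sum of all coordinates. A vector $x\in\ZZ_{\ge0}^N$ is \emph{feasible} if there are disjoint sets $I_i$ with $r_i(I_i)=|I_i|=x_i$. Let $P$ be the set of feasible vectors. For $U\subseteq N\cup M$ and $X\subseteq N$, put
\[
F(U)=|U\cap M|+\sum_{i\in U\cap N}r_i(M\setminus U),\qquad f(X)=\min\{F(U):U\cap N=X\}.
\]
Every summand of $F$ is submodular in $U$. The function $f$ is submodular and monotone. By the matroid union theorem, $x\in P$ if and only if $x(X)\le f(X)$ for all $X\subseteq N$. In the additive case $f(X)=|\bigcup_{i\in X}H_i|$.

The following tasks take polynomial time~\cite{Sch}: evaluating $f$, finding the sets $I_i$ for a given $x\in P$, finding the smallest minimizer of a submodular function, and finding a perfect matching in a graph.

A \emph{solution} is a pair $(h,\ell)\in P\times\ZZ_{\ge0}^N$ with $|h|+|\ell|=m$. We say that agent $i$ has $h_i$ \emph{heavy} goods, $\ell_i$ \emph{light} goods, and utility $u_i=p_ih_i+\ell_i$. Every allocation gives a solution with the same utilities, and every solution gives an allocation with utilities at least as large. It suffices to maximize $\prod_iu_i$ over solutions.

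\subsection{Slots}

A \emph{slot} is a pair $(i,k)$ with $i\in N$ and $1\le k\le m+1$. It stands for the $k$-th heavy good of its \emph{owner} $i$, and $k$ is its \emph{level}. We write $(i,k)\prec(j,k')$ if $nk+i<nk'+j$. So slots are sorted by level, and within a level by non-increasing ratio.

Given a half-integer $t\ge1$, a slot $(i,k)$ is \emph{low} if $p_ik\le t+\frac12$. Otherwise $p_ik\ge t+1$, and the slot is \emph{high}. Let $\eta_1\prec\eta_2\prec\cdots$ be the high slots.

We divide the low slots into \emph{classes}. For each fractional ratio $q$, all low slots whose owners have ratio $q$ form one \emph{fractional class}. Every other low slot is a class by itself. Let $L_1,L_2,\dots$ be the classes in order of non-increasing ratio, with ties broken by $\prec$. Put
\[
S(\alpha,\beta)=L_1\cup\dots\cup L_\alpha\cup\{\eta_1,\dots,\eta_\beta\}.
\]
Such a set $S$ is a \emph{box} if $(i,k)\in S$ and $k\ge2$ imply $(i,k-1)\in S$.

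\begin{definition}
A \emph{step} is a pair of boxes $S\subset S'$ of one of two kinds.
\begin{itemize}
\item In a \emph{narrow} step, $S'\setminus S$ is a single slot that is high or has an owner of integer ratio.
\item In a \emph{wide} step, $S'\setminus S$ consists of a fractional class, say of ratio $q$, and a possibly empty set of high slots of a common level $k$. The owners of these high slots have ratios above $q$ and form at most six \emph{groups}. Here the owners with $p_i(k-1)>t$ form one group, and the other owners are grouped by ratio.
\end{itemize}
\end{definition}

\section{Properties of an Optimal Allocation}\label{sec:structure}

Let $\OPT=(h,\ell)$ be an optimal solution that minimizes $\Phi(h)=\sum_i\sum_{k\le h_i}(nk+i)$ among all optimal solutions. Let $t=\min_iu_i\ge1$, and define the low and high slots with this $t$. Put $\nx(i)=(i,h_i+1)$, and put $\ls(j)=(j,h_j)$ if $h_j\ge1$. For $i\ne j$ we write $j\to i$ if $h+e_i-e_j\in P$.

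A box $S$ is \emph{closed} if $j\to i$ and $\nx(i)\in S$ imply $\ls(j)\in S$. Our goal in this section is the following statement.

\begin{theorem}\label{thm:structure}
There is a sequence of steps through closed boxes that leads from $\emptyset$ to the set of all slots. If $p_1$ is fractional and agent $1$ has a low slot, the first step can be taken to be $\emptyset\subset L_1$.
\end{theorem}

\begin{lemma}\label{lem:light}
If $\ell_i\ge1$, then $u_i\le t+1$. Moreover:
\begin{enumerate}
\item[(a)] If $\nx(i)$ is low, then $\ell_i\ge\floor{p_i}$ and $u_i\le t+1$. If it is high, then $u_i\le p_i(h_i+1)$.
\item[(b)] If $\ls(j)$ is low, then $u_j\le t+1$. If it is high, then $\ell_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Moving a light good from $i$ to another agent of utility $t$ changes the product of their utilities by $u_i-t-1$. This proves the first claim. If $\nx(i)$ is low, then the integer $\ell_i$ satisfies $\ell_i\ge t-p_ih_i\ge p_i-\frac12$. The remaining claims follow from the first one.
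\end{proof}

Let $i\neq j$ and $h_j\ge1$. A \emph{transfer} from $j$ to $i$ with \emph{payment} $x\in\{0,\dots,\ell_i\}$ adds $e_i-e_j$ to $h$ and moves $x$ light goods from $i$ to $j$. Its \emph{gain} is the factor by which $u_iu_j$ changes. It is \emph{profitable} if its gain exceeds $1$, or if its gain is $1$ and $\nx(i)\prec\ls(j)$, in which case $\Phi$ decreases. By the choice of $\OPT$, there is no profitable transfer from $j$ to $i$ when $j\to i$.

If $\ell_j=0$, then payment $0$ has gain
\begin{equation}\label{eq:keep}
\Big(1+\frac{p_i}{u_i}\Big)\Big(1-\frac1{h_j}\Big),\quad\text{which is at least $1$ if }u_i\le p_i(h_j-1).
\end{equation}
If in addition $h_j=h_i+1$, then payment $\ell_i$ has gain
\begin{equation}\label{eq:pay}
1+\frac{\ell_i(p_i-p_j)}{p_ju_i}.
\end{equation}

\begin{lemma}\label{lem:profit}
There is a profitable transfer from $j$ to $i$ in each of these cases:
\begin{enumerate}
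\item[(a)] $p_i>p_j$, and $\nx(i)$ is low or $h_i=0$;
\item[(b)] $p_i=p_j$ is an integer, $\nx(i)$ is low, and $\nx(i)\prec\ls(j)$;
\item[(c)] $\nx(i)$ and $\ls(j)$ are high, and $\nx(i)\prec\ls(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Half-integrality gives $\lceil p_j\rceil\le\floor{p_i}$. If $\ell_i\ge p_j$, pay $\lceil p_j\rceil$. Neither utility decreases, and their sum increases. Otherwise $\nx(i)$ is not low, so $h_i=0$ and $u_i=\ell_i<p_j\le u_j$. Payment $u_i$ then has gain
\[
\frac{p_i}{u_i}\Big(1-\frac{p_j-u_i}{u_j}\Big)\ge\frac{p_i}{p_j}>1.
\]
(b) Payment $p_i$ has gain $1$.

(c) If $h_j\ge h_i+2$, use~\eqref{eq:keep} and Lemma~\ref{lem:light}. Otherwise $h_j=h_i+1$ and $p_i\ge p_j$, and we use~\eqref{eq:pay}.
\end{proof}

\begin{lemma}\label{lem:highlow}
Let $j\to i$, where $\ls(j)$ is high and $\nx(i)$ is low. Then every high slot $(i',k)\preceq\ls(j)$ has $p_{i'}>p_i$.
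\end{lemma}
\begin{proof}
Suppose $p_{i'}\le p_i$. If $k<h_j$, then $p_i(h_j-1)\ge t+1\ge u_i$. This implies $\nx(i)\prec\ls(j)$, and payment $0$ is profitable by~\eqref{eq:keep}.

So $k=h_j$, and $p_j\le p_{i'}\le p_i$. By Lemma~\ref{lem:profit}(a) we have $p_j=p_i$, and therefore $\nx(i)\prec\ls(j)$. By Lemma~\ref{lem:profit}(b) this ratio is fractional. Payment $\floor{p_i}$ yields the utilities $u_i+\frac12$ and $u_j-\frac12$, which is profitable if $u_j>u_i$.

The remaining case is $u_i=u_j=t+1$. Then $\ell_i\ge p_i+\frac12$, so after the transfer $i$ can give one more light good to an agent of utility $t$. The three utilities change from $(t+1,t+1,t)$ to $(t+\frac12,t+\frac12,t+1)$, and their product increases.
\end{proof}

The next lemma controls how the two orders interact.

\begin{lemma}\label{lem:cross}
Let $j\to a$ and $b\to i$. Suppose that $\nx(a)$ and $\ls(b)$ are low, that $\nx(i)$ and $\ls(j)$ are high, and that $\nx(i)\prec\ls(j)$. Then the class of $\ls(b)$ is not later than the class of $\nx(a)$. If the two classes coincide, then this class is fractional, $h_j=h_i+1\ge2$, and
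\[
p_i=p_j\quad\text{or}\quad p_j(h_j-1)\ge t-2 .
\]
\end{lemma}
\begin{proof}
We have $i\ne j$, $a\ne i$ and $b\ne j$. By Lemma~\ref{lem:profit}(c), $j\not\to i$. So the submodular function $s(X)=f(X)-h(X)\ge0$ vanishes on some set $Y$ with $i\in Y$ and $j\notin Y$.

We claim that $h'=h+(e_a-e_j)+(e_i-e_b)$ is feasible. Suppose $h'(X)>f(X)$. Each bracket contributes at most $\min(1,s(X))$ on $X$. Hence $s(X)=1$, $a,i\in X$, and $b,j\notin X$. Now $b\to i$ gives $s(X\cap Y)\ge1$, and $j\to a$ gives $s(X\cup Y)\ge1$. This contradicts $s(X)+s(Y)=1$, and the claim follows.

As $j\not\to i$, the claim implies $a\ne b$. So the four agents are distinct, and we may combine any transfer from $j$ to $i$ with any transfer from $b$ to $a$. If the class of $\ls(b)$ were later than that of $\nx(a)$, both transfers could be chosen profitable by Lemma~\ref{lem:profit}, which is impossible.

Now let the two classes coincide. This class contains two different slots, so it has a fractional ratio $q$. Lemma~\ref{lem:highlow} gives $p_i>q$, and hence $p_i\ge2$. Lemma~\ref{lem:profit}(a), applied to $b\to i$, gives $h_i\ge1$.

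From $b$ to $a$ we always use the payment $\floor q\ge1$, which yields the utilities $u_a+\frac12$ and $u_b-\frac12$. Put $\omega=1/(t(t+1))$. Since $u_a,u_b\in[t,t+1]$, this transfer has gain at least
\[
\Big(1+\frac1{2t+2}\Big)\Big(1-\frac1{2t}\Big)=1-\tfrac34\omega .
\]
For $t\ge2$ we have $(1+\omega)(1-\frac34\omega)>1$. Therefore
\begin{equation}\label{eq:margin}
\text{if $t\ge2$, every transfer from $j$ to $i$ has gain less than $1+\omega$.}
\end{equation}
It remains to exclude four cases.

\emph{Case 1: $h_j\ge h_i+2$ and $\ell_i\ge1$.} Payment $0$ from $i$ has gain at least $1$ and leaves $i$ with utility at least $t+2$. Afterwards, move a light good from $i$ to $b$. In total the product is multiplied by at least $(1+\frac1{2t+2})^2\,\frac{t+1}{t+2}>1$.

\emph{Case 2: $h_j\ge h_i+2$ and $\ell_i=0$.} The slot $(a,h_j-1)$ is low by Lemma~\ref{lem:highlow}, so $\frac32(h_j-1)\le t+\frac12$. As $h_j\ge3$, we get $t\ge\frac52$ and $h_j-1\le t$. The gain in~\eqref{eq:keep} is
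\[
\Big(1+\frac1{h_i}\Big)\Big(1-\frac1{h_j}\Big)\ge1+\frac1{h_j(h_j-2)}\ge1+\omega,
\]
contrary to~\eqref{eq:margin}.

In the last two cases $h_j=h_i+1$, $p_i>p_j$, and $y:=p_jh_i\le t-\frac52$. In particular $t\ge4$.

\emph{Case 3: $\ell_i\ge1$.} Let $\delta=(p_i-p_j)h_i\ge\frac12$. Since $\ell_i+\delta=u_i-y\ge\frac52$, we have $\ell_i\delta\ge1$. The gain in~\eqref{eq:pay} equals $1+\ell_i\delta/(yu_i)\ge1+\omega$, contrary to~\eqref{eq:margin}.

\emph{Case 4: $\ell_i=0$.} Payment $0$ from $i$ has gain $1$ and leaves $j$ with utility $y$. Let $b$ pass one of the light goods she received on to $j$. With $\theta=2t$, the product is multiplied by
\[
\Big(1+\frac1{2u_a}\Big)\Big(1-\frac3{2u_b}\Big)\Big(1+\frac1y\Big)
\ge\frac{\theta+3}{\theta+2}\cdot\frac{\theta-3}{\theta}\cdot\frac{\theta-3}{\theta-5}
=\frac{\theta^3-3\theta^2-9\theta+27}{\theta^3-3\theta^2-10\theta}>1.\qedhere
\]
\end{proof}

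\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call $j\to i$ a \emph{violation} of a set $S(\alpha,\beta)$ if the set contains $\nx(i)$ but not $\ls(j)$. By Lemma~\ref{lem:profit}, these two slots are neither both low nor both high. The violation has \emph{type I} if $\nx(i)$ is low, and \emph{type II} if $\nx(i)$ is high.

Let $S(\alpha,\beta)$ be a closed box that does not contain all slots. We find a step to a closed box. If all low slots are present, then $S(\alpha,\beta+1)$ is a closed box. Otherwise $S(\alpha+1,\beta)$ is a box without violations of type II, and we take it if it is closed.

If it is not closed, let $\beta'>\beta$ be the largest index such that $\eta_{\beta'}=\ls(j)$ for some $j\to a$ with $\nx(a)\in L_{\alpha+1}$. By Lemma~\ref{lem:highlow}, the owners of $\eta_1,\dots,\eta_{\beta'}$ have ratios above $p_a$. Their low slots therefore lie in $L_1\cup\dots\cup L_\alpha$. So $S(\alpha,\beta+1)$ and $S(\alpha+1,\beta')$ are boxes, and neither has a violation of type I. By the first part of Lemma~\ref{lem:cross}, $S(\alpha+1,\beta')$ has no violation of type II either, so it is closed.

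If $S(\alpha,\beta+1)$ is closed, we take it. Otherwise there is some $b\to i$ with $\nx(i)=\eta_{\beta+1}$ and with $\ls(b)$ in class $L_{\alpha+1}$ or later. By Lemma~\ref{lem:cross}, $\ls(b)\in L_{\alpha+1}$, this class is fractional, and $\eta_{\beta+1},\dots,\eta_{\beta'}$ have a common level $k\ge2$. Moreover, their owners either have a single ratio, or all have ratios $p$ with $p(k-1)\ge t-2$. At most five half-integers $p$ satisfy $t-2\le p(k-1)\le t$, so there are at most six groups. Hence $S(\alpha+1,\beta')$ is reached by a wide step.

Finally, if $L_1$ has the largest ratio $p_1$, then $S(1,0)$ is closed by Lemma~\ref{lem:highlow}. This proves the last sentence of the theorem.
\end{proof}

\section{Algorithm}

The algorithm guesses $t$ and the number $z=|h|$ of heavy goods. There are polynomially many guesses, since $z\le m$ and $t$ has the form $p_ik+k'$ with $k,k'\in\{0,\dots,m\}$. It runs three phases for each guess and returns the best solution found.

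\paragraph{Phase 1: Splitting the Agents.}
Let $f_z=\min(f,z)$, which is submodular. For a box $S$, let $c_i$ be the number of slots of agent $i$ in $S$. Compute the smallest minimizer $X(S)$ of
\[
X\mapsto f_z(X)+c(N\setminus X).
\]
We have $X(\emptyset)=\emptyset$, and $X(S)=N$ if $S$ contains all slots.

A step $S\subset S'$ is \emph{allowed} if $X(S)\subseteq X(S')$. For Theorem~\ref{thm:sub} we also require that a wide step is $\emptyset\subset L_1$.

\paragraph{Phase 2: Candidates for the Heavy Goods.}
Consider an allowed step with slot counts $c\le c'$. Put $X=X(S)$ and $Z=X(S')\setminus X$. A \emph{candidate} is an integer vector $x$ indexed by $Z$ such that $c_i\le x_i\le c_i'$ for $i\in Z$ and
\begin{equation}\label{eq:cand}
x(W)\le f(X\cup W)-f(X)\qquad\text{for all }W\subseteq Z.
\end{equation}
We compute a list of candidates.

\emph{Narrow steps.} At most two vectors satisfy the bounds. We test~\eqref{eq:cand} for each of them by submodular function minimization.

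\emph{Wide steps, additive valuations.} Let $Q$ be the set of agents in $Z$ with the ratio $q$ of the fractional class. They have $c_i=0$ and a common value $c_i'=\bar c$, where $q\bar c\le t+\frac12$. We restrict the groups to $Z$. Their members have $x_i\in\{k-1,k\}$, and all remaining coordinates of $x$ are fixed. The \emph{signature} of $x$ consists of
\begin{itemize}
\item the sum $|x|$,
\item the number $\xi$ of agents $i\in Q$ for which $\bar c-x_i$ is odd, and
\item for each group $G$, the number $\xi_G$ of its members with $x_i=k-1$.
\end{itemize}
There are polynomially many signatures. We list one candidate for each signature that has one.

Let $M'=M\setminus\bigcup_{i\in X}H_i$. By Hall's theorem, \eqref{eq:cand} says that every $i\in Z$ can be given $x_i$ goods from $H_i\cap M'$, disjointly. Build a graph with a vertex for each good of $M'$ and with $c_i'$ copies of each $i\in Z$, adjacent to $H_i\cap M'$. For $i\in Q$, join the copies of $i$ into a clique. Then add
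\begin{itemize}
\item $|M'|-|x|$ vertices adjacent to all goods,
\item $\xi$ vertices adjacent to the first copy of each $i\in Q$, and
\item for each group $G$, $\xi_G$ vertices adjacent to the first copy of each member of $G$.
\end{itemize}
Given a perfect matching, let $x_i$ be the number of goods matched to copies of $i$. This is a candidate with the prescribed signature. Conversely, such a candidate yields a perfect matching. Match the goods of $i$ to her last $x_i$ copies. If an odd number of copies remain, match the first one to an added vertex. Pair up the rest inside the clique, and match the unused goods to the first set of added vertices.

\emph{The wide step $\emptyset\subset L_1$, submodular valuations.} Here $X=\emptyset$. The candidates are the feasible vectors for the matroids of the agents $i\in Z$, truncated to rank $c'_i$. The maximal candidates are the bases of a polymatroid, so they have a common size.

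A base with $o$ odd coordinates dominates an even vector that is smaller in size by $o$. Hence extending a largest even vector, found by Theorem~\ref{thm:even}, gives a base with the fewest odd coordinates. To get a base with the most odd coordinates, add a new private coloop to each truncated matroid. This adds $1$ to every coordinate of every base, and we proceed as before.

Connect these two bases by at most $m$ exchanges $x\mapsto x+e_i-e_j$ through bases, and list all bases on the way. An exchange alters the number of odd coordinates by $0$ or $\pm2$, and this number has the same parity for all bases. So the list contains every number of odd coordinates that occurs for a base.

\paragraph{Phase 3: Light Goods and the Choice of Steps.}
For an allowed step and $0\le d\le m$, let $V(S,S',d)$ be the maximum of $\prod_{i\in Z}(p_ix_i+y_i)$ over listed candidates $x$ and vectors $y\in\ZZ_{\ge0}^Z$ with $|x|+|y|=d$. By concavity of the logarithm, a best $y$ for a given $x$ is found by repeatedly giving a light good to an agent of smallest utility. Starting from $V(\emptyset,0)=1$, compute
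\[
V(S',d')=\max_{S,\;d\le d'}\;V(S,d'-d)\cdot V(S,S',d).
\]
The maximum ranges over allowed steps $S\subset S'$ and defined entries. If the entry for the full box and $m$ goods is defined, concatenate the vectors $x$ and $y$ that attain it and record the result.

\section{Correctness}

We first show that for the right guess, Phase 1 splits $\OPT$ into independent pieces.

\begin{lemma}\label{lem:split}
Suppose $t$ and $z$ are guessed correctly, and let $S\subset S'$ be a step between closed boxes. Then $X(S)\subseteq X(S')$, the restriction of $h$ to $Z$ is a candidate, and $h(X(S'))=f_z(X(S'))$.
\end{lemma}
\begin{proof}
Call $X$ tight if $h(X)=f_z(X)$. The tight sets include $\emptyset$ and $N$, and they are closed under union and intersection. Let $T_i$ be the smallest tight set containing $i$.

Let $j\in T_i\setminus\{i\}$. Then $h_j\ge1$, since otherwise $T_i\setminus\{j\}$ would be tight. Also $j\to i$, since a set violated by $h+e_i-e_j$ would be tight and would contain $i$ but not $j$.

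Let $T$ be the union of the sets $T_i$ with $h_i<c_i$. It is tight. We have $h\ge c$ outside $T$, and $h\le c$ on $T$ because $S$ is closed. For every $X$,
\[
f_z(X)+c(N\setminus X)\ge h(X)+c(N\setminus X)\ge\sum_i\min(h_i,c_i),
\]
with equality for $X=T$. So every minimizer is tight and contains all $i$ with $h_i<c_i$. This shows $X(S)=T$.

The same description holds for $S'$. Hence $X(S')$ is tight and contains $X=X(S)$, and $c\le h\le c'$ on $Z$. If $h(X)=f(X)$, then~\eqref{eq:cand} follows from $h(X\cup W)\le f(X\cup W)$. Otherwise $h(X)=z$, and $h$ vanishes on $Z$.
\end{proof}

\begin{lemma}\label{lem:list}
If the step in Lemma~\ref{lem:split} is allowed, then $V(S,S',h(Z)+\ell(Z))\ge\prod_{i\in Z}u_i$.
\end{lemma}
\begin{proof}
For a narrow step, the restriction $h|_Z$ is itself listed.

For a wide step with additive valuations, let $x$ be the listed candidate with the signature of $h|_Z$. We choose $y$ separately on each part of $Z$ so that the number of goods and the product of utilities are as in $\OPT$.

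For agents with a fixed coordinate, put $y_i=\ell_i$. In a group with a single ratio, $x$ is a permutation of $h$, and we permute $\ell$ in the same way. In the group with $p_i(k-1)>t$ we have $\ell_i=0$ by Lemma~\ref{lem:light}, and we put $y_i=0$. The product over this group depends only on $\xi_G$.

On $Q$ we have $x(Q)=h(Q)$, and there is a permutation $\pi$ of $Q$ with $x_i\equiv h_{\pi(i)}\pmod2$. Put $y_i=u_{\pi(i)}-qx_i$. This is an integer, and it is at least $t-q\bar c\ge-\frac12$, so it is nonnegative. The utilities on $Q$ are permuted, and $y(Q)=\ell(Q)$.

For the wide step with submodular valuations, we claim that $h|_Z$ is a maximal candidate. This is clear if $h(Z)=f(Z)$. Otherwise $h(Z)=z$ by Lemma~\ref{lem:split}, so $h$ vanishes outside $Z$. If $h|_Z+e_i$ were a candidate, then $h+e_i\in P$ and $\nx(i)$ would be low. Agent $i$ could then replace one of her light goods by a heavy one, contradicting optimality. So the list contains a vector with the same size and the same number of odd coordinates as $h|_Z$. Agents of ratio other than $q$ have coordinate $0$, and the argument for $Q$ above applies to the rest.
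\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:add} and~\ref{thm:sub}]
Let $x$ be a concatenation of candidates along a chain $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_r=N$. For $W\subseteq N$, inequality~\eqref{eq:cand} and submodularity give
\[
x(W)\le\sum_{s=1}^r\big(f(X_{s-1}\cup(W\cap X_s))-f(X_{s-1})\big)\le\sum_{s=1}^r\big(f(W\cap X_s)-f(W\cap X_{s-1})\big)=f(W).
\]
So everything that the algorithm records is a solution.

For the right guess, the steps of Theorem~\ref{thm:structure} are allowed by Lemma~\ref{lem:split}. In the setting of Theorem~\ref{thm:sub}, note that only $L_1$ can be a fractional class. By Lemma~\ref{lem:list}, the recorded solution is at least as good as $\OPT$.

There are polynomially many guesses, boxes, steps and listed candidates, and all products have polynomial length. So the running time is polynomial.
\end{proof}

\section{Packing Independent Sets of Even Size}

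We now prove Theorem~\ref{thm:even}, which was needed only for the submodular wide step. Let $2\nu$ be the maximum size of an even packing, that is, of a vector in $P$ with even coordinates. For $K\subseteq M$, let $f^K$ be the function $f$ of the instance with $K$ removed. To \emph{merge} two agents is to replace them by one agent who has the union of their matroids. The feasible vectors of the new instance arise by adding the two coordinates.

\subsection{A Min-Max Formula}

\begin{theorem}\label{thm:minmax}
$\nu=\min\big(|K|+\sum_{A\in\mathcal P}\floor{f^K(A)/2}\big)$, where $K\subseteq M$ and $\mathcal P$ is a partition of $N$.
\end{theorem}

If the agents of $A$ hold $\kappa$ goods of $K$ in an even packing, then they hold at most $2\floor{f^K(A)/2}+2\kappa$ goods in total. So $\nu$ is at most the minimum.

For the converse, let $P^+$ be the polymatroid of all $x\in\ZZ_{\ge0}^{N\cup M}$ with $x(U)\le F(U)$ for all $U$. Then $P$ consists of the vectors of $P^+$ that vanish on $M$. For $y\in P$ and a good $g$, we have $y+e_g\in P^+$ if and only if $y$ remains feasible without $g$. Call $U$ \emph{$x$-tight} if $x(U)=F(U)$. We use two standard facts about vectors $x,v\in P^+$.
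\begin{itemize}
\item If $|x|<|v|$, then $x+e_a\in P^+$ for some $a$ with $x_a<v_a$.
\item If $x+e_a\notin P^+$, there is a smallest $x$-tight set $D(x,a)$ containing $a$. Moreover, $x+e_a-e_d\in P^+$ for every $d\in D(x,a)$ with $x_d>0$.
\end{itemize}
A good is \emph{essential} if its removal decreases $\nu$.

\begin{lemma}\label{lem:disjoint}
Suppose no good is essential. Let $v\in P$ have size $2\nu+2$ and exactly two odd coordinates $i,j$. Then $D(v,i)\cap D(v,j)$ contains no agent.
\end{lemma}
\begin{proof}
The even vector $v+e_i-e_j$ is too large to be feasible. So $D(v,i)$ exists and omits $j$, and symmetrically $D(v,j)$ exists and omits $i$.

Let $w=v+e_i+e_j$ and $\sigma(U)=F(U)-w(U)\ge-2$. Let $U_1,\dots,U_k$ be the minimal sets with $\sigma<0$. They include $D(v,i)$ and $D(v,j)$. A set with $\sigma=-2$ properly contains $D(v,i)$, so $\sigma(U_s)=-1$ for all $s$. No agent $a$ lies in all the $U_s$. Indeed, minimality would give $w_a>0$, and $w-2e_a$ would be a feasible even vector of size $2\nu+2$. So if the lemma fails, then $k\ge3$.

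For $s\ne s'$ we have $\sigma(U_s\cap U_{s'})\ge0$. Hence $\sigma(U_s\cup U_{s'})=-2$, and the submodular inequality holds with equality for this pair. Any set $W$ with $\sigma(W)=-2$ contains every $U_s$, because $\sigma(W\cap U_s)\le-1$. So any two of the $U_s$ have the same union $U$, and the sets $U\setminus U_s$ are pairwise disjoint.

For an agent $a\in U_s$, choose $s'$ with $a\notin U_{s'}$. Equality holds for each summand of $F$ on the pair $U_s,U_{s'}$, which gives $r_a(M\setminus U_s)=r_a(M\setminus U)$. Define weights $\psi(g)=1$ for goods and $\psi(a)=r_a(M\setminus U)-w_a$ for agents. Then $\psi(U)=\sigma(U)=-2$ and $\psi(U_s)=\sigma(U_s)=-1$. So $\psi(U\setminus U_s)=-1$ for each $s$, and
\[
\psi(U_1\cap\dots\cap U_k)=k-2>0 .
\]
This intersection is nonempty and contains no agent, so it contains a good $g$. Every set with $\sigma<0$ contains $g$.

Since $g$ is not essential, there is an even $y\in P$ with $|y|=2\nu$ and $y+e_g\in P^+$. Choose it closest to $w$ in $\ell_1$-distance. Some agent $a$ with $y_a<v_a$ satisfies $x:=y+e_g+e_a\in P^+$, and then $y_a+2\le w_a$. As $y+2e_a\notin P$, some $(y+e_a)$-tight set contains $a$. That set cannot contain $g$, so $D=D(x,a)$ exists and omits $g$. Thus
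\[
(y+2e_a)(D)>F(D)\ge w(D),
\]
and some agent $d\in D\setminus\{a\}$ has $y_d\ge w_d+2$. Since $x+e_a-e_d\in P^+$, the vector $y+2e_a-2e_d$ has all the properties of $y$. It is closer to $w$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:merge}
Suppose no good is essential. Let $x\in P$ have size $2\nu+1$ and exactly one odd coordinate $i$, and let $j\ne i$ be an agent in $D(x,i)$. Then merging $i$ and $j$ does not change $\nu$.
\end{lemma}
\begin{proof}
Otherwise there is some $v\in P$ of size $2\nu+2$ whose odd coordinates are exactly $i$ and $j$. Among the vectors $x$ satisfying the hypothesis, choose one closest to $v$. Put $D=D(x,i)$.

Some agent $a$ with $x_a<v_a$ satisfies $x'=x+e_a\in P$. As $D$ is $x$-tight, $a\notin D$. So $a\ne i,j$, $x_a+2\le v_a$, and $D(x',i)=D$. By Lemma~\ref{lem:disjoint}, $D'=D(x',a)$ has no agent in common with $D$.

Since $(x'+e_a)(D')>F(D')\ge v(D')$, some agent $d\in D'\setminus\{a\}$ has $x_d\ge v_d+2$. The vector $x''=x+2e_a-2e_d$ is feasible and agrees with $x$ on $D$, so $D(x'',i)=D$. Thus $x''$ satisfies the hypothesis and is closer to $v$, a contradiction.
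\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
We use induction on $n+m$. If a good is essential, remove it, apply induction, and add the good to $K$. So suppose that no good is essential. Let $y\in P$ be even with $|y|=2\nu$, and let $X=\{i:y+e_i\notin P\}$.

If $D(y+e_i,i)$ contains a second agent for some $i\notin X$, merge the two by Lemma~\ref{lem:merge} and apply induction. Otherwise $f(\{i\})\le y_i+1$ for all $i\notin X$. The union of all $y$-tight sets is $y$-tight, and its set of agents is $X$, so $f(X)=y(X)$. Take $K=\emptyset$ and the partition into $X$ and singletons.
\end{proof}

\subsection{Testing Optimality}

Fix an even packing $(I_i)$. Each good $g$ has two complementary \emph{literals} $g^+$ and $g^-$, to be read as ``available'' and ``in demand''. Let $[i,g]$ denote $g^+$ if $g\notin I_i$, and $g^-$ if $g\in I_i$. An \emph{$i$-pair} is a set $\{[i,g],[i,g']\}$ with $g\ne g'$ such that $I_i\triangle\{g,g'\}$ is independent for $i$.

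The \emph{search} begins by marking $g^+$ for all unassigned goods $g$. These literals are \emph{initial}. It then scans the marked literals one at a time. To scan $\lambda$, go through all agents $i$ and all $i$-pairs $\{\lambda,\lambda'\}$.
\begin{itemize}
\item If $\lambda'$ is marked, stop with a \emph{conflict}.
\item Otherwise mark the complement of $\lambda'$ and give it the \emph{label} $i$, unless it is marked already.
\end{itemize}
Two complementary literals are never both marked.

\begin{lemma}\label{lem:noconflict}
If the search ends without a conflict, the packing is maximum.
\end{lemma}
\begin{proof}
Let $w(g)$ be $1$ if $g^+$ is marked, $-1$ if $g^-$ is marked, and $0$ otherwise. Adding $g$ to $I_i$, or removing it, changes $w(I_i)$ by $+1$ exactly if $[i,g]$ is marked, and by $-1$ exactly if its complement is marked. So no independent set $I_i\triangle\{g,g'\}$ has larger weight than $I_i$.

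In particular, $I_i$ has maximum weight among the independent sets of its size. By the greedy algorithm, this maximum is a concave function of the size, and for the sizes $|I_i|\pm2$ it is attained by adding or removing two goods. Hence $I_i$ has maximum weight among all independent sets of even size. For any even packing $(J_i)$,
\[
\sum_i|J_i|\le\sum_iw(J_i)+\sum_{g\in M}(1-w(g))\le\sum_iw(I_i)+\sum_{g\in M}(1-w(g))=\sum_i|I_i|.
\]
The last equality holds because unassigned goods have weight $1$.
\end{proof}

Suppose that there is a conflict at an $i$-pair. If both literals are initial, then $I_i$ can be enlarged by two unassigned goods. Otherwise, let $j$ be the label of the literal that was marked later. A literal with label $i$ is not of the form $[i,g]$, so $j\neq i$.

\begin{lemma}\label{lem:safe}
If the packing is maximum, then it remains maximum after merging $i$ and $j$.
\end{lemma}
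\begin{proof}
Let $(K,\mathcal P)$ attain the minimum in Theorem~\ref{thm:minmax}. It suffices to show that $i$ and $j$ lie in the same part, because $(K,\mathcal P)$ then gives the same bound after the merge.

For $A\in\mathcal P$, let $I_A=\bigcup_{a\in A}I_a$. Partition $M\setminus K$ into $G_A$ and $T_A$ so that $f^K(A)=|G_A|+\sum_{a\in A}r_a(T_A)$. Since the upper bound is attained, all goods of $K$ are assigned, and $|I_A|=2\floor{f^K(A)/2}+2|I_A\cap K|$. This implies
\begin{equation}\label{eq:slack}
|I_A\cap K|+|G_A\setminus I_A|+\sum_{a\in A}\big(r_a(T_A)-|I_a\cap T_A|\big)\le1 .
\end{equation}
Call a literal \emph{$A$-internal} if its good lies in $G_A\cap I_A$. Call it \emph{wrong} if it is $g^+$ with $g\in K$, or $g^-$ with $g\notin K$. For $a\in A$, each literal $[a,g]$ is of exactly one of four kinds:
\begin{enumerate}
\item[(1)] it is $A$-internal;
\item[(2)] $g\in I_a\cap K$, or $g\in G_A\setminus I_A$, or $g\in T_A$ is not spanned by $I_a\cap T_A$ in the matroid of $a$;
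\item[(3)] $g\in T_A\setminus I_a$ is spanned by $I_a\cap T_A$;
\item[(4)] $g\in K\setminus I_a$ or $g\in I_a\cap T_A$.
\end{enumerate}
A literal of kind (4) is wrong and is internal to no part. In an $a$-pair, the partner of a literal of kind (3) has kind (4).

We call the literals of kind (2) the \emph{gates} of $A$. By~\eqref{eq:slack}, either $A$ has at most one gate, or all its gates belong to a single agent $a$ and the good of each extends $I_a\cap T_A$ to a basis of $T_A$. In both cases no $a$-pair consists of two gates. In the second case the gates are \emph{interchangeable}: if one gate forms an $a$-pair with an $A$-internal literal, then every gate does.

We show that the search maintains two invariants.
\begin{itemize}
\item[(I1)] Every marked wrong literal is internal to some part.
\item[(I2)] Every marked $A$-internal literal has its label in $A$. It was marked through a pair whose scanned literal has kind (1) or (2).
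\end{itemize}
Both hold at the start. Once some $A$-internal literal is marked, let $\gamma_A$ be the gate whose scan marked the first one.

Suppose $\lambda$ is being scanned and the search examines an $a$-pair $\{\lambda,\lambda'\}$ with $a\in A$. By (I1), no marked literal has kind (4). If $\lambda'$ has kind (4), there is no conflict, and the complement of $\lambda'$ is neither wrong nor internal. The invariants are kept. Otherwise one of $\lambda,\lambda'$ is $A$-internal, and the other is $A$-internal or a gate.

We claim that if one of them is a gate and the $A$-internal one is marked, then this gate is $\gamma_A$. If not, interchangeability shows that $\gamma_A$ also forms an $a$-pair with the internal literal. The scan of $\gamma_A$ is finished, since $\gamma_A\ne\lambda$. So the complement of the internal literal is marked as well, which is impossible.

If $\lambda'$ is unmarked, the claim shows that $\lambda'$ is not a gate. So it is $A$-internal, and marking its complement keeps the invariants. If $\lambda'$ is marked, this is the conflict and $a=i$. Since $\gamma_A$ was marked before every $A$-internal literal, the later of the two literals is $A$-internal. Its label $j$ lies in $A$ by (I2).
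\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
To test whether a packing is maximum, run the search. Answer yes if there is no conflict, and no if there is a conflict between two initial literals. Otherwise merge $i$ and $j$, give the merged agent the set $I_i\cup I_j$, and repeat.

A packing that is not maximum stays so after a merge. Hence the test is correct by Lemmas~\ref{lem:noconflict} and~\ref{lem:safe}. There are fewer than $n$ merges. Independence for a merged agent is decided by matroid union on the original matroids, so the test runs in polynomial time.

It remains to enlarge a packing that is not maximum. Go through all $(i,g)$ with $g\notin I_i$, and turn $g$ into a loop for $i$ whenever the test shows that a larger packing still exists afterwards. At the end, let $B_i$ be the set of non-loops of $i$ outside $I_i$. A larger packing $(J_i)$ exists, and every such packing has $J_i\setminus I_i=B_i$ for all $i$. For each $i$, greedily extend $B_i$ by goods of $I_i\setminus\bigcup_jB_j$ to a largest independent set of even size. These sets are disjoint and at least as large as the $J_i$.

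Starting from the empty packing, we reach a maximum one after at most $m/2$ enlargements.
\end{proof}

\section{Hardness for the Remaining Ratios}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Assume first that $p$ is finite. We reduce from the problem of finding a clique of size $k$ in a graph with $s$ vertices, where $2\le k<s$.

Let $E$ consist of a pair $E_v$ of goods for each vertex $v$. Declare every $2k$-subset of $E$ to be a basis, except for the unions of $k$ pairs whose vertices do not form a clique. Two excluded sets share at most $2k-2$ elements, so this defines a matroid~\cite{JK,Lov81}. Its rank function $r_0$ is easy to evaluate.

Agent $0$ has ratio $p$ and rank function $r_0$. Each vertex $v$ is an additive agent with ratio $q$ and $H_v=E_v$. Put $T=2kp$, an integer, and add $sT-2q(s-k)$ goods that are light for everyone.

In an allocation, let $h_0$ be the rank of the bundle of agent $0$, and let $h_v$ be the number of goods of $E_v$ held by $v$. Then $h_0\le2k$ and $h_0+\sum_vh_v\le2s$. The utilities sum to
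\[
m+(p-q)h_0+(q-1)\Big(h_0+\sum_vh_v\Big)\le m+2k(p-q)+2s(q-1)=(s+1)T .
\]
So $\NSW\le T$. Equality requires that both bounds are tight and that every utility equals $T$. Since $q$ is fractional and $T$ is an integer, each $h_v$ is then $0$ or $2$. Hence agent $0$ holds a basis that is a union of pairs, and the graph has a $k$-clique.

Conversely, given a $k$-clique, give its pairs to agent $0$ and $T$ light goods to each of its vertices. Give every other vertex her pair and $T-2q$ light goods. Then all utilities equal $T$.

If $p=\infty$, run the construction with an integer $p'>q$ in place of $p$, and give agent $0$ the valuation $p'r_0$. This only lowers her values and does not affect the allocation just described, so the same argument applies.

For the query bound, let $s=2k$, and let a single hidden union of $k$ pairs be a basis. The rank function differs from the one with no such basis only on bundles that meet $E$ exactly in the hidden set. An optimal allocation reveals that set, so a deterministic algorithm needs at least $\binom{2k}{k}-1=2^{\Omega(n)}$ queries.
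\end{proof}

\end{document}
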